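\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\mc}{\mathrm{m}_{\mathrm{cusp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
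\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\frko}{\mathfrak{o}}
\newcommand{\frkp}{\mathfrak{p}}
\newcommand{\frkA}{\mathfrak{A}}
\newcommand{\frkB}{\mathfrak{B}}
\newcommand{\frkC}{\mathfrak{C}}
\newcommand{\Sinf}{\mathfrak{S}_\infty}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\trs}{\,{}^t\!}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[CAP representations and Fourier series]{CAP representations of metaplectic groups as Fourier series}
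\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Yamana's multiplicity formula for the CAP representations of metaplectic groups indexed by Hilbert cusp forms without supercuspidal components.
Every automorphic member of the packet is given by a Fourier series of Ikeda--Yamana type, and this reduces the formula to Waldspurger's theorem in rank one.
The reduction uses neither global theta lifts nor global $L$-functions, and it needs no lower bound on the weights.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

Fix a totally real field $F$, with ad\`ele ring $\A$ and set of real primes $\Sinf$.
Let $\psi$ be the character of $\A/F$ that equals $\bfe(x)=e^{2\pi\sqrt{-1}x}$ at every real prime.
Let $\pi\simeq\otimes'_v\pi_v$ be an irreducible cuspidal automorphic representation of $\PGL_2(\A)$ whose component at each $v\in\Sinf$ is the discrete series $D_{2\kappa_v}$ of weight $2\kappa_v\geq2$.
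Choose signs $\epsilon_v$, with $\epsilon_v=+$ whenever $\pi_v$ is a principal series.
Waldspurger \cite{W1,W2} attached to these data irreducible genuine representations $\Mp_1^{\psi_v}(\pi_v^{\epsilon_v})$ of the metaplectic cover of $\SL_2(F_v)$, and proved that
\begin{equation}\label{eq:wald}
\mc\bigl(\otimes'_v\Mp_1^{\psi_v}(\pi_v^{\epsilon_v})\bigr)=\frac12\Bigl(1+\varepsilon\bigl(\tfrac12,\pi\bigr)\prod_v\epsilon_v\Bigr).
\end{equation}
Here $\mc$ is the multiplicity in the space of cusp forms.

Yamana \cite{Y} extended these packets to every odd rank $n=2k+1$.
At a finite prime $\frkp$, with absolute value $\alpha_\frkp$, the representation $\Mp_n^{\psi_\frkp}(\pi_\frkp^{\epsilon_\frkp})$ is the Langlands quotient of
\begin{equation}\label{eq:standard}
\pi_\frkp\alpha_\frkp^k\times\pi_\frkp\alpha_\frkp^{k-1}\times\cdots\times\pi_\frkp\alpha_\frkp\rtimes\Mp_1^{\psi_\frkp}(\pi_\frkp^{\epsilon_\frkp}).
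\end{equation}
At a real prime put $\delta_v=(-1)^k\epsilon_v$.
Then $\Mp_n^{\psi_v}(\pi_v^{\epsilon_v})$ is the irreducible module with lowest $K$-type $\det^{\kappa_v+n/2}$ if $\delta_v=+$, and the one with highest $K$-type $\det^{-\kappa_v-n/2}$ if $\delta_v=-$.
Write $\Mp_n^\psi(\pi^\epsilon)$ for the restricted tensor product.

\begin{conjecture}[{\cite[Conjecture 1.1]{Y}}]\label{conj}
For every odd $n$, the multiplicity $\mc(\Mp_n^\psi(\pi^\epsilon))$ equals the right hand side of \eqref{eq:wald}.
\end{conjecture}

\begin{theoremA}
Conjecture \ref{conj} holds whenever $\pi$ has no supercuspidal component.
\end{theoremA}

Yamana proved this under the additional hypothesis that $\kappa_v>\frac n2$ for all $v\in\Sinf$.
His proof has two stages.
The first is the theorem of Ikeda and Yamana \cite{IY}, which generalizes \cite{I2} and constructs one member of the packet as a Fourier series.
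The second reaches the other members by theta lifting to orthogonal groups in $2n+1$ variables and back.
It relies on Howe duality, the local correspondences of Adams--Barbasch \cite{AB} and Gan--Savin \cite{GS}, the criterion for the nonvanishing of global theta lifts in terms of doubling $L$-functions \cite{Y2}, and the nonvanishing of quadratic twists of central $L$-values.
There is now also an approach to such questions by the stable trace formula.
Building on Arthur's classification, Li \cite{L} has obtained a multiplicity formula for the whole genuine discrete spectrum, and Chen \cite{C} has shown that the $\frkp$-adic packets in it are multiplicity free.

We show that the second stage can be omitted.
The local representations missing from \cite{IY} are those for which $\Mp_1^{\psi_\frkp}(\pi_\frkp^{\epsilon_\frkp})$ is an odd Weil representation.
They have a simple model, namely the Schwartz functions on $\Mat_n(F_\frkp)$, averaged against the sign character of a split orthogonal group in $n$ variables.
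The Fourier coefficients of this model are orbital integrals, and they obey the same rules as the Jacquet integrals on degenerate principal series.
As a result one series serves for the whole packet.
If
\[\sum_{t\in F^\times}c(t)W_t\]
is the Fourier expansion of $\Mp_1^\psi(\pi^\epsilon)$, then that of $\Mp_n^\psi(\pi^\epsilon)$ is
\[\sum_{B\in\Sym_n(F)}c\bigl((-1)^k\det B\bigr)W_B,\]
where $W_B$ is a product of local functions.
Each Fourier--Jacobi coefficient of the second series along $\Sym_{n-1}$ is a sum of products of theta functions with the first series.
This gives automorphy and, together with the Hasse--Minkowski theorem, multiplicity one.

The shape of the series and the use of Fourier--Jacobi coefficients to study it are due to Ikeda \cite{I1,I2} and Ikeda--Yamana \cite{IY}.
We do not quote their lifting theorem; the case of it needed in \cite{Y} is reproved along the way.
Convergence follows from the size of the lattice on which a Jacquet integral stabilizes and from Hecke's trivial bound, so the only Siegel series we evaluate amounts to a count over the residue field.
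Apart from \eqref{eq:wald}, the basic theory of holomorphic cusp forms, Weil representations and quadratic forms, we quote only standard results of $\frkp$-adic representation theory, which are stated in Sections \ref{sec:2} and \ref{sec:3}.

\begin{remark}
The paper \cite{Y} also contains companion results for orthogonal and symplectic groups.
We do not reprove those here.
\end{remark}

\section*{Notation}

Throughout, $n=2k+1$.
The set of nondegenerate symmetric matrices of size $r$ is $\Sym_r^\nd$.
For $B\in\Sym_r^\nd$ we put $B[x]=\trs xBx$ and
\[D(B)=(-1)^{[r/2]}\det B.\]
We write $\oplus$ for the orthogonal sum and $\simeq$ for equivalence of quadratic forms.
If $S$ has even size, then $D(S\oplus t)=D(S)t$.

Over a local field, $\alpha=|\cdot|$ is the normalized absolute value and $\chi_t$ is the character attached to $F(\sqrt t)/F$.
In the $\frkp$-adic case $\frko$, $\varpi$ and $q$ are the ring of integers, a prime element and the order of the residue field, and $\Sym_r(\frko)$ has volume $1$.

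To avoid cocycles we push the metaplectic double cover of $Sp_r\subset\GL_{2r}$ out to an extension $G_r$ by the unit circle $\TT$, both locally and globally.
Genuine representations and functions extend uniquely to $G_r$, with $\TT$ acting by multiplication.
Let $\bfm(a)$, $\bfn(z)$ and $\bfw_r$ be the lifts of
\[\begin{pmatrix}a&0\\0&\trs a^{-1}\end{pmatrix},\qquad
\begin{pmatrix}1_r&z\\0&1_r\end{pmatrix},\qquad
\begin{pmatrix}0&1_r\\-1_r&0\end{pmatrix}\]
which, in the Weil representation on $\cals(\Mat_{1,r})$, send $\phi$ to $|\det a|^{1/2}\phi(xa)$, to $\psi(xz\trs x)\phi(x)$ and to its unitary Fourier transform, respectively.
Then $\bfm$ and $\bfn$ are homomorphisms, and $\bfw_r\bfm(a)=\bfm(\trs a^{-1})\bfw_r$.
On rational points they agree with the splitting of $G_r(\A)$ over $Sp_r(F)$.

The symbols $\times$ and $\rtimes$ denote normalized parabolic induction, the general linear factors being embedded by $\bfm$.
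On the double cover this is the induction twisted by the Weil index $\gamma^\psi$ that is used in \cite{Y}.
We put $I_r(\nu)=(\nu\circ\det_{\GL_r})\rtimes1$.
The normalized Jacquet functor along a maximal parabolic subgroup with general linear factor $\GL_j$ is $\Jac_j$.
Finally, $\Wh_B(X)$ is the space of functionals $w$ on a representation $X$ such that $w(\bfn(z)f)=\psi(\tr Bz)w(f)$.

\section{Weil representations and degenerate principal series}\label{sec:2}

Let $F$ be $\RR$ or a $\frkp$-adic field.
For $Q\in\Sym_m^\nd(F)$ the Weil representation $\omega_Q$ of $\Or(Q)\times G_r$ is realized on $\cals(\Mat_{m,r}(F))$.
The orthogonal group acts by left translation, and
\begin{align*}
\omega_Q(\bfm(a))\phi(x)&=\chi_{D(Q)}(\det a)|\det a|^{m/2}\phi(xa),\\
\omega_Q(\bfn(z))\phi(x)&=\psi(\tr Q[x]z)\phi(x),
\end{align*}
while $\bfw_r$ acts by a multiple of a Fourier transform.
This representation is genuine for odd $m$ and factors through $Sp_r(F)$ for even $m$.

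For $d\in F^\times$, conjugation by $\mathrm{diag}(1,d)$ on $\SL_2(F)$ lifts uniquely to an automorphism $g\mapsto g^d$ of $G_1$ that fixes $\TT$ pointwise.
Put $\sigma^d(g)=\sigma(g^d)$.
Then
\begin{equation}\label{eq:twist}
\bfn(b)^d=\bfn(b/d),\qquad \bfm(a)^d=\chi_d(a)\bfm(a),\qquad \omega_\eta^d=\omega_{\eta/d}\quad(\eta\in F^\times).
\end{equation}

Embed $G_{2k}$ and $G_1$ in $G_n$ by means of the first $2k$ coordinates and the last one.
For $u\in\Sym_{2k}(F)$, column vectors $x,y\in F^{2k}$ and $b\in F$ put
\[\bfv(x)=\bfm\begin{pmatrix}1_{2k}&x\\0&1\end{pmatrix},\qquad
\bfn(u,y,b)=\bfn\begin{pmatrix}u&y\\ \trs y&b\end{pmatrix}.\]
The Jacobi group $\calj$ is the semidirect product of $G_1$ with the normal subgroup generated by the $\bfv(x)$ and $\bfn(u,y,0)$.
We regard representations of $G_1$, and the map $g\mapsto g^d$, as defined on $\calj$ through the projection $\calj\to G_1$.
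For $S\in\Sym_{2k}^\nd(F)$ the representation $\omega_S$ of $G_1$ on $\cals(F^{2k})$ extends to $\calj$ by
\[\omega_S(\bfv(x'))\phi(x)=\phi(x+x'),\qquad
\omega_S(\bfn(u,y,0))\phi(x)=\psi(\tr Su+2\trs xSy)\phi(x).\]

Let $F$ be $\frkp$-adic for the rest of this section.
By the Stone--von Neumann theorem \cite[Chapitre 2]{MVW}, every smooth representation of $\calj$ on which $\bfn(u,0,0)$ acts by $\psi(\tr Su)$ has the form $\omega_S\otimes\tau$ for a representation $\tau$ of $G_1$.
Its subrepresentations are the $\omega_S\otimes\tau'$ with $\tau'\subset\tau$.

Let $m$ be odd and let $R_r(Q)$ be the space of $\Or(Q)$-coinvariants of $\omega_Q$.
By a theorem of Rallis \cite{R,MVW}, the map
\[\phi\mapsto f_\phi,\qquad f_\phi(g)=\omega_Q(g)\phi(0),\]
embeds $R_r(Q)$ in $I_r(\chi_{D(Q)}\alpha^{(m-r-1)/2})$.

\begin{proposition}[{Kudla--Rallis, Sweet; see \cite[\S7]{GI}, \cite[\S5]{GQT}}]\label{prop:dps}
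Let $r\geq1$ and $\eta\in F^\times$.
\begin{enumerate}
\item If $\Re\nu\notin\frac r2+\ZZ$, then $I_r(\nu)$ is irreducible and isomorphic to $I_r(\nu^{-1})$.
\item Let $m\leq r$ be odd and put $s=\frac{r+1-m}2$.
Let $R=\bigoplus_QR_r(Q)$, where $Q$ runs over the classes of size $m$ with $D(Q)\in\eta F^{\times2}$; there is one class if $m=1$ and there are two otherwise.
Each $R_r(Q)$ is irreducible, and there are exact sequences
\[0\to R\to I_r(\chi_\eta\alpha^{-s})\to A\to0,\qquad 0\to A\to I_r(\chi_\eta\alpha^{s})\to R\to0\]
with $A$ irreducible.
\item If $r$ is even, then $I_r(\chi_\eta)$ has length two.
\end{enumerate}
\end{proposition}

\begin{proposition}[{Rallis \cite{R}, Kudla \cite{Ku}; see \cite[Lemma 3.1]{GT}}]\label{prop:kudla}
Let $Q\in\Sym_n^\nd(F)$.
\begin{enumerate}
\item The character $\det$ of $\Or(Q)$ is not a quotient of $\cals(\Mat_{n,n-1}(F))$.
\item Let $(H,H')$ be the pair $(\Or(Q),G_n)$ in either order, and let $\GL_j\times H_0$ be a Levi subgroup of $H$.
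Then $\Jac_j(\omega_Q)$ has a filtration with quotients $T_0,\dots,T_j$, where $T_i$ is parabolically induced to $\GL_j\times H_0\times H'$ from the representation
\[\xi_i\boxtimes\cals(\GL_i(F))\boxtimes\omega'\quad\text{of}\quad\GL_{j-i}\times(\GL_i\times\GL_i)\times(H_0\times H_0').\]
Here $\GL_{j-i}\times\GL_i\subset\GL_j$ and $\GL_i\times H_0'\subset H'$ are Levi subgroups, with $T_i=0$ if the latter does not exist, and $\omega'$ is the Weil representation of the smaller pair.
The space $\cals(\GL_i(F))$ is a twisted regular representation, which pairs $\nu\circ\det$ with $\chi_{D(Q)}\nu^{-1}\circ\det$.
Finally $\xi_i$ is a character, equal to $|\det|^{(n+1+j-i)/2}$ when $H=\Or(Q)$.
\end{enumerate}
\end{proposition}

\section{Local models and Langlands classification}\label{sec:3}

Let $F$ be $\frkp$-adic.
Let $\pi$ be an irreducible unitary generic representation of $\PGL_2(F)$ that is not supercuspidal, and let $\sigma=\Mp_1^\psi(\pi^\epsilon)$.
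Waldspurger's description of his packets \cite[Propositions 4, 5, 8, 9]{W2} leaves three cases.
\begin{itemize}
\item \emph{Principal}: $\pi=\mu\times\mu^{-1}$ with $0\leq\Re\mu<\frac12$, and $\sigma=I_1(\mu)$.
\item \emph{Special}: $\pi=\St\otimes\chi_\eta$, and $\sigma$ is the irreducible subrepresentation of $I_1(\chi_\eta\alpha^{1/2})$.
\item \emph{Odd}: $\pi=\St\otimes\chi_\eta$, and $\sigma$ is the odd part of $\omega_\eta$.
\end{itemize}
In the last two cases we put $\mu=\chi_\eta\alpha^{1/2}$.

\begin{definition}\label{def:model}
In the principal case let $X_n=I_n(\mu)$.
In the special case let $X_n\subset I_n(\mu)$ be the representation $A$ of Proposition \ref{prop:dps}(2) for $m=r=n$.
In the odd case put $Q=\eta\oplus1_k\oplus(-1_k)$, so that $D(Q)=\eta$, and let $X_n$ be the largest quotient of $(\omega_Q,\cals(\Mat_n(F)))$ on which $\Or(Q)$ acts by $\det$.
\end{definition}

In all cases $X_1\simeq\sigma$.
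In the odd case the functionals \eqref{eq:orbital} below show that $X_n\neq0$.
We shall not need to know whether it is irreducible.
The first two cases of the next result are also treated in \cite{Y3}.

\begin{proposition}\label{prop:langlands}
The representation $X_n$ has finite length, and each of its irreducible quotients is isomorphic to $\Mp_n^\psi(\pi^\epsilon)$.
\end{proposition}

\begin{proof}
We may assume that $k\geq1$.
Write $\langle\nu;i,j\rangle$ for the character $\nu\alpha^{(i+j)/2}\circ\det$ of $\GL_{j-i+1}(F)$, which is the Langlands quotient of $\nu\alpha^j\times\cdots\times\nu\alpha^i$.
Put
\[Z=\langle\mu^{-1};1,k\rangle,\qquad Z'=\langle\mu;1,k\rangle.\]
In the special and odd cases $Z=\langle\mu;0,k-1\rangle$.
Let $L$ be the Langlands quotient of $\mu\alpha^k\times\cdots\times\mu\alpha\rtimes\sigma$ (see \cite{BJ} for the classification).
It is a quotient of $Z'\rtimes\sigma$ and the only irreducible subrepresentation of $Z'^{-1}\rtimes\sigma$.
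Let $Y$ denote any irreducible quotient of $X_n$.

\emph{Step 1: in the special and odd cases, $Y$ is not a quotient of any $\langle\mu;0,k\rangle\rtimes\rho$.}
By second adjointness it suffices to show that the character $\mu^{-1}\alpha^{-k}$ of $\GL_1$ does not occur in $\Jac_1(X_n)$.
By the geometric lemma $\Jac_1(I_n(\mu))$ is composed of
\[\mu\alpha^{-k}\boxtimes I_{n-1}(\chi_\eta\alpha)\quad\text{and}\quad\mu^{-1}\alpha^{-k}\boxtimes I_{n-1}(\chi_\eta),\]
and the second piece has length two.
In the special case, each of the two summands of $I_n(\mu)/X_n$ embeds in $I_n(\mu^{-1})\subset\mu^{-1}\alpha^{-k}\rtimes I_{n-1}(\chi_\eta)$.
By Frobenius reciprocity they use up the second piece.
In the odd case apply Proposition \ref{prop:kudla} with $H=G_n$ and $j=1$.
The $\det$-coinvariants of $T_0$ vanish.
Those of $T_1$ are taken against the character $\alpha^{n/2-1}$ of $\GL_1\subset\Or(Q)$, so $\GL_1\subset G_n$ acts on them by $\chi_\eta\alpha^{1-n/2}=\mu\alpha^{-k}$.

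\emph{Step 2: $Y$ is a quotient of $Z\rtimes L$.}
In the odd case apply Proposition \ref{prop:kudla}(2) with $H=\Or(Q)$ and $j=k$.
Then $X_n$ is a quotient of $\Jac_k(\omega_Q)$ on which $\GL_k\times\Or(\eta)$ acts by $|\det|^{-k/2}\boxtimes\det$.
All exponents of $|\det|^{-k/2}$ are negative and those of $\xi_i$ are positive, so $T_i$ has no such quotient for $i<k$.
Hence $X_n$ is a quotient of the coinvariants of $T_k$.
These are $Z\rtimes\omega^-$, where $\omega^-$ is the odd part of the representation $\omega_\eta$ of $G_{k+1}$.
In particular $X_n$ has finite length.
Restriction of functions to the last coordinate gives $\omega^-\hookrightarrow Z'^{-1}\rtimes\sigma$, so $\omega^-\simeq L$.

In the other two cases $Y$ is a quotient of $I_n(\mu^{-1})$, and hence of $Z\rtimes E$, where $E=\langle\mu^{-1};-k,0\rangle\rtimes1=I_{k+1}(\mu^{-1}\alpha^{-k/2})$.
So $Y$ is a quotient of $Z\rtimes L'$ for some constituent $L'$ of $E$.
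Restriction to $G_1$ maps $E$ onto $I_1(\mu^{-1})$, and hence onto $\sigma$.
This gives a nonzero map $E\to Z'^{-1}\rtimes\sigma$, so $L$ is a constituent of $E$.
In the principal case $E$ is irreducible and we are done.
In the special case $E$ has length two.
One constituent is $R_{k+1}(\eta)$, which is a quotient of $\langle\mu;0,k\rangle\rtimes1$ and so has Langlands data different from those of $L$.
Since nested segments are unlinked, $Z\times\langle\mu;0,k\rangle\simeq\langle\mu;0,k\rangle\times Z$.
Step 1 therefore excludes $L'=R_{k+1}(\eta)$, and $L'=L$.

\emph{Step 3.}
We now know that $Y$ is a quotient of $Z\times Z'\rtimes\sigma$.
Let $U$ be the Langlands quotient of $\pi\alpha^k\times\cdots\times\pi\alpha$.
The product of two characters of general linear groups is described in \cite[\S4]{Z} and \cite{T}.
In the principal case $Z\times Z'$ is irreducible and equal to $U$.
In the other cases its constituents are $U$ and $\langle\mu;0,k\rangle\times\langle\mu;1,k-1\rangle$, where the last factor is absent if $k=1$.
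By Step 1, $Y$ is a quotient of $U\rtimes\sigma$, and hence of the standard module \eqref{eq:standard}.
\end{proof}

\section{Degenerate Whittaker functionals}\label{sec:4}

We keep $F$ $\frkp$-adic for the moment.
Call $I_r(\nu)$ \emph{unramified} if $q$ is odd, $\psi$ has order zero and $\nu$ is unramified.
In that case we lift $Sp_r(\frko)$ to $G_r$ so that it fixes the characteristic function of $\frko^r$ in the Weil representation.
We let $f^0\in I_r(\nu)$ be the fixed vector with $f^0(1)=1$, and call it $h^0$ when $r=1$.

For $f\in I_r(\nu)$ and $B\in\Sym_r^\nd(F)$ consider the Jacquet integral
\[\ell_B(f)=\int_\Lambda f(\bfw_r\bfn(z))\psi(-\tr Bz)\dd z\]
over a lattice $\Lambda\subset\Sym_r(F)$.
Part (1) of the next lemma goes back to Karel \cite{Ka}, and part (3) is a classical computation of local densities.

\begin{lemma}\label{lem:jacquet}
\begin{enumerate}
\item The integral is independent of $\Lambda$ for large $\Lambda$, and the resulting functional $\ell_B$ is a basis of $\Wh_B(I_r(\nu))$.
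\item If $\Re\nu\geq-\frac12$, then $|\ell_B(f)|\leq C_f|\det B|^{-r(r+1)/2}$ for all $B$.
For $f=f^0$ one can take $C_f=q^{r(r+1)/2}$.
\item Let $I_n(\nu)$ be unramified, with $\Re\nu\geq0$.
If $B\in\Sym_n(\frko)$ and $\ord\det B\leq1$, then $\ell_B(f^0)=N_n(D(B))$, where
\[N_n(t)=L\bigl(\tfrac12,\nu\chi_t\bigr)\prod_{j=0}^k\bigl(1-\nu(\varpi)^2q^{-2j-1}\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(z)=f(\bfw_r\bfn(z))$.
Choose $i\geq1$ such that $\bfm(a)f=f$ and $\nu(\det a)=1$ for all $a\in\Gamma=1+\varpi^i\Mat_r(\frko)$.
Then $\varphi(az\trs a)=\varphi(z)$ for $a\in\Gamma$.
The Fourier transform $\hat\varphi$ is thus a $\Gamma$-invariant distribution, and so it is constant on the open orbit $B[\Gamma]$.
This orbit contains every symmetric $B+B'$ with $B^{-1}B'\in4\varpi^i\Mat_r(\frko)$, as one sees by taking for $a$ the binomial series $(1+B^{-1}B')^{1/2}$.
The integral over $\Lambda$ is the mean of $\hat\varphi$ over $B+\Lambda^\perp$.
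It is therefore independent of $\Lambda$ once $B^{-1}\Lambda^\perp\subset4\varpi^i\Mat_r(\frko)$, and it defines an element of $\Wh_B(I_r(\nu))$.

The functions supported on the big cell form a copy of $\cals(\Sym_r(F))$.
On this subspace $\ell_B$ is nonzero and is, up to a scalar, the only equivariant functional.
The stabilizer in $\Sym_r(F)$ of a point outside the big cell contains the matrices $x\trs y+y\trs x$ for some $x\neq0$ and all $y$.
They act trivially on the fibre at that point, whereas $y\mapsto\psi(2\trs xBy)$ is nontrivial.
So the complement of the big cell supports no equivariant functional \cite[\S6]{BZ}.
This proves (1).

By equivariance, $\ell_B(f)=0$ unless $B$ lies in a lattice depending on $f$.
For such $B$ we may take $\Lambda=\varpi^{-i'}(\det B)^{-1}\Sym_r(\frko)$, with $i'$ depending only on $f$, and with $i'=1$ for $f^0$.
By the Iwasawa decomposition, $|\varphi|$ is at most the maximum of $|f|$ over $Sp_r(\frko)$.
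This proves (2).

For a section $f_\phi$ coming from $\omega_Q$, the function $\varphi(z)$ is a constant times $\int\phi(x)\psi(\tr Q[x]z)\dd x$.
Up to that nonzero constant, we get
\begin{equation}\label{eq:density}
\ell_B(f_\phi)=\lim_\Lambda\,\vol(\Lambda)\int_{Q[x]\in B+\Lambda^\perp}\phi(x)\dd x.
\end{equation}
Both sides of (3) are polynomials in $\nu(\varpi)$, so we may assume that $\nu=\alpha^s$ with $m=2s+n+1$ a large odd integer.
Then $f^0=f_\phi$, where $Q$ is unimodular of size $m$ with $D(Q)=1$ and $\phi$ is the characteristic function of $\Mat_{m,n}(\frko)$.
The constant in \eqref{eq:density} is then $1$.
Since $\ord\det B\leq1$, integral solutions of $Q[x]=B$ have rank $n$ modulo $\varpi$.
By Hensel's lemma, $\ell_B(f^0)$ is $q^{n(n+1)/2-mn}$ times the number of solutions of rank $n$ modulo $\varpi$.

We may take $B$ diagonal with its first $2k$ entries units, and count one column at a time.
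The number of choices for the $i$th column is $q^{m-i}$ times a correction factor.
For the columns $2j-1$ and $2j$, where $1\leq j\leq k$, these factors are $1\pm q^{j-(m+1)/2}$ with opposite signs.
Their product is $1-q^{2j-m-1}$.
For the last column the factor is $1+\chi_{D(B)}(\varpi)q^{-s-1/2}$ if $\det B$ is a unit, and $1-q^{-2s-1}$ otherwise.
Multiplying these gives (3).
\end{proof}

We return to the representations $X_n$ of Definition \ref{def:model}.

\begin{proposition}\label{prop:local}
There are functionals $w_B$ on $X_n$, for all odd $n$ and all $B\in\Sym_n^\nd(F)$, with the following properties.
\begin{enumerate}
\item The functional $w_B$ spans $\Wh_B(X_n)$.
It is nonzero for all $B$ in the principal case, exactly when $D(B)\notin\eta F^{\times2}$ in the special case, and exactly when $B\simeq Q$ in the odd case.
\item For $a\in\GL_n(F)$,
\[w_B(\bfm(a)f)=|\det a|^k\,e(D(B),\det a)\,w_{B[a]}(f).\]
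The function $e$ does not depend on $n$.
It satisfies $e(t,1)=1$ and $|e(t,a)|=|a|^\theta$ for a constant $\theta>0$.
\item Let $n\geq3$, $S\in\Sym_{2k}^\nd(F)$ and $d=D(S)$.
There is a $\calj$-map $\beta_S:X_n\to\omega_S\otimes\sigma^d$ such that, if $\beta_Sf=\sum_i\phi_i\otimes h_i$, then
\[w_{S\oplus t}(f)=\sum_i\phi_i(0)\,w_{dt}(h_i)\qquad\text{for all }t\in F^\times.\]
\item For every $f$ there is $C_f$ such that $|w_B(f)|\leq C_f|\det B|^{-n(n+1)}$ for all $B$.
\item Suppose that $X_n=I_n(\mu)$ is unramified.
Then $e(t,a)=1$ for $a\in\frko^\times$, and $w_B(f^0)=1$ for $B\in\Sym_n(\frko)$ with $\ord\det B\leq1$.
One can take $C_{f^0}=1$ in {\rm(4)}.
If $S\in\GL_{2k}(\frko)$, then $\beta_Sf^0=\phi^0\otimes h^0$, where $\phi^0$ is the characteristic function of $\frko^{2k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\beta_S$ can be rescaled, it suffices to prove the identity in (3) up to a nonzero constant independent of $t$ and $f$.
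We write $\doteq$ for such equalities.
In (4) we may assume that $B$ lies in a fixed lattice, so that $|\det B|$ is bounded.

\emph{The odd case.}
For every $t\in\eta F^{\times2}$ fix $\rho(t)$ with $\eta\rho(t)^2=t$.
If $B\not\simeq Q$, put $w_B=0$.
Otherwise choose $x_B$ with $Q[x_B]=B$ and $\det x_B=\rho(D(B))$, and put
\begin{equation}\label{eq:orbital}
w_B(\phi)=\int_{\Or(Q)}\phi(gx_B)\det g\dd g.
\end{equation}
The elements of $\Wh_B(\omega_Q)$ are the distributions on the closed set $\{x\mid Q[x]=B\}$.
This set is empty or a single free $\Or(Q)$-orbit, which gives (1).
Comparing $x_Ba$ with $x_{B[a]}$ gives (2), where $e(t,a)$ is $\chi_\eta(a)|a|^{1/2}$ times the sign $a\rho(t)/\rho(ta^2)$.
For $t\notin\eta F^{\times2}$ we omit the sign.
In terms of $B=Q[x]$, the measure $\mathrm{d}x$ on $\GL_n(F)$ is a multiple of $|\det B|^{-1/2}\dd g\dd B$.
So \eqref{eq:density} gives $|w_B(\phi)|\leq C|\det B|^{1/2}|\ell_B(f_{|\phi|})|$, and Lemma \ref{lem:jacquet}(2) implies (4).

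If $Q$ does not represent $S$, take $\beta_S=0$.
Otherwise we may assume that $Q=S\oplus\eta/d$, after a change of basis of determinant $1$.
Put
\[\beta_S\phi(x,y)=\int_{\Or(Q)}\phi\left(g\begin{pmatrix}1_{2k}&x\\0&y\end{pmatrix}\right)\det g\dd g\qquad(x\in F^{2k},\ y\in F).\]
The map sending $g$ to its first $2k$ columns is proper, so this is a Schwartz function.
It is odd in $y$.
The group $G_1$ acts on the last column through $\omega_S\otimes\omega_{\eta/d}$, and the formulas of Section \ref{sec:2} show that $\beta_S$ commutes with $\bfv(x)$ and $\bfn(u,y,0)$.
By \eqref{eq:twist}, $\beta_S$ is a $\calj$-map $X_n\to\omega_S\otimes\sigma^d$.
If $dt\in\eta F^{\times2}$, then $w_{S\oplus t}(\phi)=\beta_S\phi(0,\rho(dt))$, and $w_{dt}(h)\doteq h(\rho(dt))$ for odd functions $h$.
For other $t$ both sides of (3) vanish.
This proves (3).

\emph{The principal and special cases.}
Let $w_B$ be the restriction of $\ell_B$ to $X_n$, divided by $N_n(D(B))$ if $X_n=I_n(\mu)$ is unramified.
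This normalization does not affect (2) or (3), since $N_n(t)$ depends only on $tF^{\times2}$ and $N_n(t)/N_1(t)$ is independent of $t$.

For any $Q'\in\Sym_n^\nd(F)$ the orbit argument above shows that $\Wh_B(R_n(Q'))$ has dimension $1$ if $B\simeq Q'$, and is zero otherwise.
Since $\Wh_B$ is exact, (1) follows from Lemma \ref{lem:jacquet}(1) and Proposition \ref{prop:dps}(2).
A change of variables gives (2) with $e(t,a)=\mu(a)^{-1}|a|$, and Lemma \ref{lem:jacquet}(2) gives (4).

To prove (3), put $\lambda(f)=\ell_S(f|_{G_{2k}})$ for $f\in I_n(\mu)$.
Then
\[\lambda\bigl(\bfn(u,y,b)\bfm(1_{2k}\oplus a)f\bigr)=\psi(\tr Su)\mu(a)|a|^{k+1}\lambda(f).\]
Write the largest quotient of $I_n(\mu)$ on which $\bfn(u,0,0)$ acts by $\psi(\tr Su)$ as $\omega_S\otimes\tau$.
Invariance under the $\bfn(0,y,0)$ shows that $\lambda(\phi\otimes\xi)=\phi(0)\lambda'(\xi)$ for a functional $\lambda'$ on $\tau$, and
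\[\lambda'(\bfn(b)\bfm(a)\xi)=\chi_d(a)\mu(a)|a|\lambda'(\xi).\]
By \eqref{eq:twist}, the formula $h(g^d)=\lambda'(g\xi)$ defines an intertwining map $\xi\mapsto h$ from $\tau$ to $I_1(\mu)^d$.
We obtain a $\calj$-map $\beta_S:I_n(\mu)\to\omega_S\otimes I_1(\mu)^d$ under which $\lambda$ becomes $\phi\otimes h\mapsto\phi(0)h(1)$.

Now $\bfw_n\bfn(u,y,b)=\bfw_{2k}\bfn(u,0,0)\cdot\bfw_1\bfn(0,y,b)$.
Choosing large lattices for $b$, then for $y$, then for $u$, we get
\begin{align*}
\ell_{S\oplus t}(f)&=\iint\lambda(\bfw_1\bfn(0,y,b)f)\psi(-tb)\dd y\dd b\\
&\doteq\sum_i\iiint\phi_i(x)\psi(2\trs xSy+bS[x])\dd x\dd y\;h_i(\bfw_1^d\bfn(b/d))\psi(-tb)\dd b\\
&\doteq\sum_i\phi_i(0)\ell_{dt}(h_i).
\end{align*}
The last step uses Fourier inversion and the fact that $\bfw_1^d\in\TT\,\bfm(F^\times)\bfw_1$.
In the special case we must also check that $\beta_S(X_n)\subset\omega_S\otimes\sigma^d$.
We have $\beta_S(X_n)=\omega_S\otimes\tau'^{\,d}$ for some $\tau'\subset I_1(\mu)$.
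By (1), $\ell_{S\oplus\eta/d}$ vanishes on $X_n$, so $\ell_\eta$ vanishes on $\tau'$.
As $\ell_\eta$ factors through the irreducible representation $I_1(\mu)/\sigma$, this forces $\tau'\subset\sigma$.

The first two assertions of (5) are clear.
Since $\Re\mu\geq0$ and $q\geq3$, we have $|N_n(t)|\geq(1-q^{-1/2})\prod_{j\geq1}(1-q^{-2j-1})\geq q^{-1}$.
So for integral $B$ with $\ord\det B\geq2$, Lemma \ref{lem:jacquet}(2) gives
\[|w_B(f^0)|\leq q\bigl(q|\det B|^{-1}\bigr)^{n(n+1)/2}\leq|\det B|^{-n(n+1)}.\]
For nonintegral $B$ the left hand side is zero.
Finally, if $S$ is unimodular, then $\beta_Sf^0$ is fixed by the integral points of $\calj$, and so is a multiple of $\phi^0\otimes h^0$.
Taking $t=1$ in (3) shows that the multiple is $1$.
\end{proof}

Now let $F=\RR$, $\psi=\bfe$, $\pi=D_{2\kappa}$ and $\delta=(-1)^k\epsilon$.
Put $\bfi=\delta\sqrt{-1}\,1_n$, and let $J(g,Z)=\det(CZ+D)$ be the usual factor of automorphy.
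Let $\vartheta_\delta(g)=\omega_\delta(g)\phi_0(0)$, where $\phi_0(x)=e^{-2\pi x\trs x}$.
This is a genuine function whose square on the double cover is $J(g,\bfi)^{-1}$.
If $\delta B$ is positive definite, put
\[W_B(g)=|\det B|^{(2\kappa+1)/4}\,\vartheta_\delta(g)\,J(g,\bfi)^{-\kappa-k}\,\bfe(\tr Bg(\bfi)).\]
Otherwise put $W_B=0$.
Up to a constant, $W_B$ is the $B$th Fourier term of a form of weight $\kappa+\frac n2$, holomorphic if $\delta=+$ and antiholomorphic if $\delta=-$.
In rank one we have $\delta=\epsilon$.

\begin{lemma}\label{lem:real}
\begin{enumerate}
\item We have $W_B(\bfm(a)g)=|\det a|^ke(D(B),\det a)W_{B[a]}(g)$, where $e(t,a)=\chi_\epsilon(a)\sgn(a)^\kappa$.
\item Let $n\geq3$, let $S\in\Sym_{2k}(\RR)$ with $\delta S>0$, and put $d=D(S)$.
For every $g_0\in G_n$ there are $\phi\in\cals(\RR^{2k})$ and $g_1\in G_1$ such that
\[W_{S\oplus t}(gg_0)=\omega_S(g)\phi(0)\cdot W_{dt}(g^dg_1)\qquad(g\in\calj,\ t\in\RR^\times).\]
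For $g_0=1$ the function $\phi$ is a nonzero multiple of $e^{-2\pi\delta S[x]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition.
The set of $g_0$ for which (2) holds is stable under $\calj$ on the left and under the stabilizer of $\bfi$ on the right.
So we may assume that $g_0=\bfm(a\oplus1)$ with $a\in\GL_{2k}(\RR)$.
Both sides transform in the same way under $\bfn(u,y,0)$.
Since $\sgn d=(-1)^k$, both vanish unless $\delta t>0$.
For such $t$ and for $g\in G_1$, put $\tau=g(\delta\sqrt{-1})$ and $J=J(g,\delta\sqrt{-1})$.
Up to a nonzero constant independent of $x$, $g$ and $t$,
\[W_{S\oplus t}(\bfv(x)gg_0)=J^{-k}\bfe(S[x]\tau)\cdot|t|^{(2\kappa+1)/4}\vartheta_\delta(g)J^{-\kappa}\bfe(t\tau).\]
The first factor is $\omega_S(g)\phi(x)$ for $\phi(x)=e^{-2\pi\delta S[x]}$.
Take $g_1=\bfm(|d|^{-1/2})$.
Then $g^dg_1(\epsilon\sqrt{-1})=\tau/d$, and $J(g^dg_1,\epsilon\sqrt{-1})$ is a constant multiple of $J$.
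As the double cover is connected, $\vartheta_\epsilon(g^dg_1)$ is a constant multiple of $\vartheta_\delta(g)$.
Hence the second factor is a constant multiple of $W_{dt}(g^dg_1)$.
\end{proof}

\section{CAP representations for metaplectic groups}\label{sec:5}

Let $F$, $\pi$ and $(\epsilon_v)$ be as in Section \ref{sec:1}, and assume that no $\pi_\frkp$ is supercuspidal.
From now on $X_n=\otimes'_\frkp X_{n,\frkp}$ is a representation of $G_n(\A_\bff)$, and $e=\prod_ve_v$.
For $B\in\Sym_n^\nd(F)$ and $f=\otimes_\frkp f_\frkp$ put
\[W_B(g,f)=\prod_{v\in\Sinf}W_B(g_v)\prod_\frkp w_B(g_\frkp f_\frkp).\]
This product and the map $\beta_S=\otimes_\frkp\beta_{S,\frkp}$ are well defined by Proposition \ref{prop:local}(5).
Let $\frkB_n$ be the set of $B$ for which no local factor vanishes identically.

Let $\frkC_n$ be the space of smooth genuine functions on $Sp_n(F)\backslash G_n(\A)$ that have an absolutely convergent expansion $\sum_Ba_B(g_\bff)\prod_{v\in\Sinf}W_B(g_v)$.
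These are the Hilbert--Siegel cusp forms of weight $(\kappa_v+\frac n2)$ that are holomorphic or antiholomorphic at $v$ according to $\delta_v$.
We use the following standard facts.
Such forms are bounded, $\frkC_n$ is a semisimple $G_n(\A_\bff)$-module, and $\mc(\Mp_n^\psi(\pi^\epsilon))$ is the multiplicity in $\frkC_n$ of the finite part of $\Mp_n^\psi(\pi^\epsilon)$.

For a function $a:\frkB_n\to\CC$, extended by zero, put
\[\Phi_a(g,f)=\sum_{B\in\frkB_n}a(B)W_B(g,f).\]
Let $\frkA_n$ be the space of those $a$ for which this series converges absolutely and is left $Sp_n(F)$-invariant for every $f\in X_n$.
By Proposition \ref{prop:local}(1), the $B$th Fourier coefficient of any intertwining map $X_n\to\frkC_n$ is a multiple of $W_B$.
Hence
\begin{equation}\label{eq:hom}
\frkA_n\simeq\Hom_{G_n(\A_\bff)}(X_n,\frkC_n).
\end{equation}
In particular $\dim\frkA_1$ is the number \eqref{eq:wald}, which is $0$ or $1$.
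Fix a function $c$ that spans $\frkA_1$; it may be zero.

By Proposition \ref{prop:local}(2), Lemma \ref{lem:real}(1) and the product formula, an absolutely convergent series $\Phi_a$ is invariant under the rational Siegel parabolic subgroup if and only if
\begin{equation}\label{eq:levi}
a(B[\gamma])=e(D(B),\det\gamma)\,a(B)\qquad(\gamma\in\GL_n(F)).
\end{equation}
In particular $c$ satisfies \eqref{eq:levi} in rank one.
Since $e$ does not depend on $n$, the function $B\mapsto c(D(B))$ satisfies it in rank $n$.

Assume now that $n\geq3$.
Call $S$ an \emph{index} if it is the upper left block of size $2k$ of an element of $\frkB_n$.
An index is definite at every real prime, hence nondegenerate.
Put
\[a_S(t)=a\bigl(S\oplus t/D(S)\bigr).\]

\begin{lemma}\label{lem:fj}
Suppose that $\Phi_a(g,f)$ converges absolutely for all $g$ and $f$, and that \eqref{eq:levi} holds.
Then $a\in\frkA_n$ if and only if $a_S\in\frkA_1$ for every index $S$.
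Moreover, for an index $S$ we have $S\oplus t/D(S)\in\frkB_n$ if and only if $t\in\frkB_1$.
\end{lemma}

\begin{proof}
Let $S$ be an index and $d=D(S)$.
Every nondegenerate $B$ with upper left block $S$ can be written uniquely as
\[B=(S\oplus t)\left[\begin{pmatrix}1_{2k}&x\\0&1\end{pmatrix}\right]\qquad(x\in F^{2k},\ t\in F^\times).\]
Then $a(B)=a(S\oplus t)$ and $W_B(g,f)=W_{S\oplus t}(\bfv(x)g,f)$.
In particular every $\beta_{S,\frkp}$ is nonzero, and hence surjective, because its target is irreducible.
With Lemma \ref{lem:real}(2) this gives the last assertion.

Let $\Phi^S$ be the part of $\Phi_a$ formed by these $B$.
It is a Fourier coefficient along the group of the $\bfn(u,0,0)$, which commutes with $G_1$.
The group $Sp_n(F)$ is generated by its Siegel parabolic subgroup and $\SL_2(F)\subset G_1(\A)$.
So $a\in\frkA_n$ if and only if every $\Phi^S$ is left $\SL_2(F)$-invariant.

Given $g_0\in G_n(\A)$, write $\beta_S(g_{0,\bff}f)=\sum_i\phi_{i,\bff}\otimes h_i$.
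Let $\phi_\infty$ and $g_1$ be given by Lemma \ref{lem:real}(2) at the real primes, and put $\phi_i=\phi_\infty\otimes\phi_{i,\bff}$.
Summing over $x$ and $t$, we obtain
\begin{equation}\label{eq:fj}
\Phi^S(gg_0,f)=\sum_i\Theta(\omega_S(g)\phi_i)\,\Phi_{a_S}(g^dg_1,h_i)\qquad(g\in G_1(\A)),
\end{equation}
where $\Theta(\phi)=\sum_{x\in F^{2k}}\phi(x)$.
The functional $\Theta$ is $\SL_2(F)$-invariant.
The automorphism $g\mapsto g^d$ preserves $\SL_2(F)$, because the splitting over this perfect group is unique.
Hence $a_S\in\frkA_1$ implies that $\Phi^S$ is invariant.

Conversely, let $a\in\frkA_n$ and take $g_0=1$.
As $\beta_S$ is surjective, we can arrange that $\beta_Sf=\phi_\bff\otimes h$ for any $\phi_\bff$ and $h$.
Given $g$, choose $\phi_\bff$ so that $\omega_S(g_\bff)\phi_\bff$ is the characteristic function of a small compact open subgroup.
Then both $\omega_S(g)\phi(0)$ and $\Theta(\omega_S(g)\phi)$ are nonzero.
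The terms with $x=0$ show that $\Phi_{a_S}(g^dg_1,h)$ converges absolutely, and \eqref{eq:fj} shows that it is unchanged when $g$ is multiplied on the left by an element of $\SL_2(F)$.
\end{proof}

\begin{proposition}\label{prop:exist}
The function $c_n(B)=c(D(B))$ on $\frkB_n$ belongs to $\frkA_n$.
It is nonzero if $c\neq0$.
\end{proposition}

\begin{proof}
We first show that $c$ is bounded on every fractional ideal.
Fix a nonzero factorizable $h\in X_1$.
Since the cusp form $\Phi_c(\cdot,h)$ is bounded, its Fourier coefficients $c(t)W_t(g,h)$ are bounded uniformly in $t$ and $g$.
For each $v$, choose representatives of those square classes on which the local functional is nonzero, taking them of order $0$ or $1$ if $v$ is finite.
For each representative $t_v$ choose a point $g(t_v)$ at which the $v$-factor of $W_{t_v}(\cdot,h)$ is nonzero.
By Proposition \ref{prop:local}(5), outside a fixed finite set of primes we can take $g(t_v)=1$, and the value there is $1$.
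Now write $t\in\frkB_1$ as $t_va_v^2$ in $F_v$, and put $g=(\bfm(a_v)^{-1}g(t_v))_v$.
Then
\[|W_t(g,h)|\geq C\prod_\frkp|a_\frkp|_\frkp^{-\theta_\frkp}\]
with $C>0$ independent of $t$.
The right hand side is bounded below when $t$ lies in a fractional ideal, which proves the claim.

For fixed $f$ and $g$, only matrices $B$ in a fixed lattice contribute to $\Phi_{c_n}(g,f)$.
On this lattice $c_n$ is bounded.
By Proposition \ref{prop:local}(4), (5) and the product formula,
\[\prod_\frkp|w_B(g_\frkp f_\frkp)|\leq C'|N_{F/\mathbb{Q}}(\det B)|^{n(n+1)}.\]
The real factors decay exponentially in $\sum_{v\in\Sinf}|\tr B|_v$, so the series converges absolutely.
We have seen that $c_n$ satisfies \eqref{eq:levi}, and $(c_n)_S=c$ for every index $S$.
Lemma \ref{lem:fj} gives $c_n\in\frkA_n$.

Suppose that $c(t)\neq0$.
By weak approximation there is $S\in\Sym_{2k}^\nd(F)$ that is split at the primes of odd type and satisfies $\delta_vS>0$ for $v\in\Sinf$.
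Then $B=S\oplus t/D(S)$ lies in $\frkB_n$ by Proposition \ref{prop:local}(1), and $c_n(B)=c(t)\neq0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Every $a\in\frkA_n$ is a multiple of $c_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fj}, $a_S$ is a multiple of $c$ for every index $S$.
In view of \eqref{eq:levi}, it follows that $a$ vanishes wherever $c_n$ does.
It also follows that, on the support of $c_n$, the ratio $a/c_n$ takes the same value at any two forms that represent a common nondegenerate form of size $n-1$.
Call such forms \emph{adjacent}.
Given $B_1$ and $B_2$ in the support of $c_n$, we shall find $B$ in the support that is adjacent to both.

Call $v$ \emph{rigid} if it is real or of odd type.
At a rigid prime all elements of $\frkB_n$ are equivalent, and all elements of $\frkB_1$ lie in one square class.
At any other prime $w_B\neq0$ if and only if $w_{D(B)}\neq0$, and this holds for at least three square classes.
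Let $T$ be the finite set of primes at which $B_1$ and $B_2$ have different Hasse invariants.
It contains no rigid prime.
For $\frkp\in T$ choose $t_\frkp$ with $w_{t_\frkp}\neq0$ outside the square classes of $D(B_1)$ and $D(B_2)$.

There is $t\in F^\times$ with $c(t)\neq0$ and $t\in t_\frkp F_\frkp^{\times2}$ for all $\frkp\in T$.
To see this, take a nonzero factorizable $h\in X_1$ with $w_{t_\frkp}(h_\frkp)\neq0$ for $\frkp\in T$.
Replace each of these $h_\frkp$ by the integral of $\psi_\frkp(-t_\frkp b)\bfn(b)h_\frkp$ over a large lattice.
The new vector is nonzero, and $w_t(h_\frkp)=0$ unless $t$ is close to $t_\frkp$.
Since $X_1$ is irreducible and $c\neq0$, the form $\Phi_c(\cdot,h)$ is nonzero.
Any of its nonzero Fourier coefficients gives a suitable $t$.

As $n\geq3$, every pair consisting of a determinant and a Hasse invariant occurs over $F_\frkp$.
So there is $B\in\Sym_n^\nd(F)$ with $D(B)\in tF^{\times2}$ which has the same Hasse invariants as $B_1$ everywhere and is equivalent to $B_1$ at the rigid primes \cite[63:22, 72:1]{O}.
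Then $B\in\frkB_n$ and $c_n(B)\neq0$.

Let $i=1$ or $2$.
By construction, at each $v$ either $B\simeq B_i$ over $F_v$, or $v$ is finite and the two determinants lie in different square classes.
In both cases the anisotropic kernel of $B\oplus(-B_i)$ over $F_v$ has dimension at most $2$, because a $\frkp$-adic anisotropic form of dimension $4$ has square determinant.
By the Hasse--Minkowski theorem, $B\oplus(-B_i)$ has Witt index at least $n-1$ over $F$.
Two nondegenerate forms of positive dimension whose difference is isotropic represent a common nonzero number.
Splitting off such a number $n-1$ times shows that $B$ and $B_i$ are adjacent.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n$ be odd.
Let $\pi$ be an irreducible cuspidal automorphic representation of $\PGL_2(\A)$ with no supercuspidal component, such that $\pi_v\simeq D_{2\kappa_v}$ with $\kappa_v\geq1$ for all $v\in\Sinf$.
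Then
\[\mc(\Mp_n^\psi(\pi^\epsilon))=\frac12\Bigl(1+\varepsilon\bigl(\tfrac12,\pi\bigr)\prod_v\epsilon_v\Bigr).\]
When this number is $1$, the representation is generated by the cusp forms
\[\sum_{B\in\frkB_n}c\bigl((-1)^k\det B\bigr)W_B(g,f)\qquad(f\in X_n).\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:exist} and \ref{prop:unique} give $\dim\frkA_n=\dim\frkA_1$, which is the right hand side by \eqref{eq:wald}.
Let $\Pi$ be the finite part of $\Mp_n^\psi(\pi^\epsilon)$.
By Proposition \ref{prop:langlands}, $\Pi$ is a quotient of $X_n$, and every irreducible quotient of $X_n$ is isomorphic to $\Pi$.
By the first fact and \eqref{eq:hom}, the multiplicity of $\Pi$ in $\frkC_n$ is at most $\dim\frkA_n\leq1$.
If $\frkA_n\neq0$, then $X_n$ has a nonzero image in the semisimple module $\frkC_n$, and by the second fact this image contains $\Pi$.
The composite $X_n\to\Pi\to\frkC_n$ is then a nonzero multiple of $f\mapsto\Phi_{c_n}(\cdot,f)$.
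\end{proof}

\end{document}
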